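\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Examples}[Theorem]{Examples}
\newtheorem{Question}[Theorem]{Question}

\begin{document}

\title[Resolutions of generalized Lawrence liftings]{Regularity and projective dimension of generalized Lawrence liftings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
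Let $A,B$ be integer matrices and let $R_r$ be the toric ring of their $r$-th generalized Lawrence lifting. The Markov bases of these liftings stabilize as $r$ grows. We show that the regularity and the projective dimension of $R_r$ can nevertheless encode arbitrary Diophantine equations. In characteristic zero, for every integer polynomial $Q$ there are $A,B$ for which each of these invariants is a linear function of $r$, increased by one exactly when $Q$ has a nonnegative integer zero with coordinate sum $r$. This disproves the two conjectures of Le, Nagel, Nguyen and R\"omer on eventual linearity along symmetric chains of ideals, both for toric and for squarefree monomial ideals. Moreover, the two invariants need not be eventually quasi-linear, and no algorithm decides whether they are.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\kk$ be a field and let $A$ and $B$ be integer matrices with $n$ columns each. For $r\ge1$, the $r$-th {\em generalized Lawrence lifting} of $A$ with $B$ is the matrix
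\[
\Lambda(A,B,r)=\begin{pmatrix} A& & \\ &\ddots& \\ & &A\\ B&\cdots&B\end{pmatrix}
\]
with $r$ blocks of columns, see \cite{HS,CTV2}. The choice $B=I_n$ gives the higher Lawrence liftings of \cite{SS}. An element ${\bf v}$ of the lattice $\Ker_\ZZ\Lambda(A,B,r)$ is an $r\times n$ matrix whose rows lie in $\Ker A$ and add up to an element of $\Ker B$. Its {\em type} is the number of its nonzero rows. The binomials $z^{{\bf v}^+}-z^{{\bf v}^-}$ generate the toric ideal
\[
I_r(A,B)\subset P_r=\kk[z_{ij}: 1\le i\le r,\ 1\le j\le n],
\]
and we put $R_r(A,B)=P_r/I_r(A,B)$. We call the pair $(A,B)$ {\em homogeneous} if all these ideals are homogeneous for the standard grading. In that case $\reg$ and $\pd$ denote the Castelnuovo--Mumford regularity and the projective dimension over $P_r$.

The basic problem about these ideals is how they depend on $r$. For their generators, that is for Markov bases \cite{DS}, the answer is a finiteness theorem. Santos and Sturmfels \cite{SS} and Ho\c sten and Sullivant \cite{HS} proved that the types occurring in minimal Markov bases have a computable bound independent of $r$; see \cite{CTV2} for arbitrary integer matrices. The least such bound is the {\em Markov complexity}. Charalambous, Thoma and Vladoiu \cite{CTV1} determined it for the Lawrence liftings of monomial curves in $\mathbb A^3$, and asked whether in general it can be read off from the first lifting at which no new type appears. Later work showed that it can be arbitrarily large already for four columns \cite{KT,OTV}.

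The finiteness theorem extends to a much larger class of ideals. A sequence of ideals $I_r\subset P_r$ is a {\em symmetric chain} if $I_r\subset I_{r+1}$ and each $I_r$ is stable under the permutations of the index $i$. The ideals $I_r(A,B)$ form such a chain. Every symmetric chain is generated by finitely many polynomials up to symmetry, see \cite{HiS}. For chains of graded ideals, Nagel and R\"omer showed that the Hilbert series assemble into a single rational function \cite{NR1}, and that the syzygies in each fixed homological degree stabilize \cite{NR2}. The natural next step concerns the whole free resolution. Le, Nagel, Nguyen and R\"omer conjectured that for every symmetric chain of graded ideals, and more generally for chains invariant under increasing maps,
\begin{enumerate}
\item[(R)] $\reg P_r/I_r$ is a linear function of $r$ for $r\gg0$, see \cite{LNNR1};
\item[(P)] $\pd P_r/I_r$ is a linear function of $r$ for $r\gg0$, see \cite{LNNR2}.
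\end{enumerate}
They obtained linear bounds and settled special cases. Both statements hold for symmetric chains of monomial ideals with $n=1$, by work of Murai \cite{Mu} and Raicu \cite{Ra}.

In this paper we show that (R) and (P) fail for generalized Lawrence liftings, and that allowing a periodic term does not repair them. For $Q\in\ZZ[a_1,\ldots,a_m]$ let
\[
\Sigma(Q)=\{a_1+\cdots+a_m:\ {\bf a}\in\NN^m,\ Q({\bf a})=0\},
\]
and let $\chi_Q$ be the indicator function of this set. Suppose that $\kk$ has characteristic zero. Given any two polynomials $Q_1,Q_2$, we construct in Theorem~\ref{main} a homogeneous pair $(A,B)$ and integers $\alpha,\beta$ such that for all $r\geq 1$
\[
\reg R_r(A,B)=\alpha r+7+\chi_{Q_1}(r),\qquad \pd R_r(A,B)=\beta r-9+\chi_{Q_2}(r).
\]
For instance, the regularity can tell whether $r$ is prime, while the projective dimension tells whether $r$ is a square. It follows that eventual linearity is undecidable, see Corollary~\ref{undecidable}. This contrasts with the Markov complexity of the same liftings, which is finite and computable. The same phenomena occur for squarefree monomial ideals, see Corollary~\ref{monomial}. We do not know of an earlier counterexample to (R) or (P).

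In Section 1 we consider systems of linear equations whose coefficients are integer combinations of $r$-th tensor powers of fixed matrices. We prove that such a system can have a nonzero solution exactly for $r\in\Sigma(Q)$, see Proposition~\ref{dioph}. Encoding a Diophantine equation by a polynomial in Euler operators is an old idea, see for example \cite{DL}. The difficulty here is to express an Euler operator by finitely many tensor powers, uniformly in $r$ and without creating extra solutions. We do this with a noncommutative form of Lazard's description of symmetric $2$-cocycles \cite{La}. In Section 2 we realize any such system in the homology of a sequence of simplicial complexes, and arrange that this homology governs both invariants of a Stanley--Reisner ring. In Section 3 we pass to toric ideals, using the Rees-like algebras of McCullough and Peeva \cite{MP} and a variant of their step-by-step homogenization. Section 4 contains the main theorem and its consequences. Our matrices $B$ are not identity matrices, and our matrices $A$ have nonnegative vectors in their kernel, so the case of ordinary Lawrence liftings is not covered. We return to it in the questions at the end.

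\section{Linear systems of tensor powers}

Let $U$ be a free abelian group with a fixed finite basis and let $U_\kk=U\otimes\kk$. We write $[f]$ for the element of the monoid ring $\ZZ[\End U]$ given by $f\in\End U$. For every $r\ge1$ this ring acts on $U_\kk^{\otimes r}$, with $[f]$ acting as $f^{\otimes r}$. A {\em tensor system} is a $p\times q$ matrix $\Phi$ with entries in $\ZZ[\End U]$. It defines linear maps
\[
\Phi_r\colon (U_\kk^{\otimes r})^q\longrightarrow (U_\kk^{\otimes r})^p,\qquad r\geq1.
\]
We put $\kappa_r(\Phi)=1$ if $\Ker\Phi_r\ne0$, and $\varepsilon_r(\Phi)=1$ if $\Coker\Phi_r\neq0$. Otherwise these numbers are $0$. If $p\ne q$, then at least one of them equals $1$.

Transposing the matrix $\Phi$ and every $f$ occurring in it gives a tensor system $\Phi^*$, and $\Phi^*_r$ is the transpose of $\Phi_r$. Thus passing to $\Phi^*$ interchanges $\kappa_r$ and $\varepsilon_r$.

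\begin{Example}\label{parity}
Let $U=\ZZ$ and let $\Phi$ be the $2\times1$ matrix with entries $[1]-[-1]$ and $0$. The first entry acts as the scalar $1-(-1)^r$. If the characteristic of $\kk$ is not $2$, then $\kappa_r(\Phi)=1$ exactly when $r$ is even.
\end{Example}

For the rest of this section $\kk$ has characteristic zero and $U$ has the basis $v_1,\ldots,v_m,w_1,w_2,w_3$. We regard the basis tensors of $U_\kk^{\otimes r}$ as words of length $r$ in these letters. Let $E_d$ be the span of the words in $v_1,\ldots,v_m,w_1$ that contain $w_1$ exactly $d$ times. For integer combinations $a,b$ of $w_1,w_2,w_3$ and for $z\in U_\kk^{\otimes r}$, we write $z(a,b)=f^{\otimes r}z$, where $f$ fixes every $v_j$ and sends $w_1,w_2,w_3$ to $a,b,0$ respectively.

\begin{Lemma}\label{cocycle}
Let $Z$ be the space of all $z\in U_\kk^{\otimes r}$ that satisfy
\begin{gather}
z=z(w_2,w_1),\qquad z(w_1,0)=0,\label{sym}\\
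z(w_1+w_2,w_3)+z(w_1,w_2)=z(w_1,w_2+w_3)+z(w_2,w_3).\label{coc}
\end{gather}
Then $z\mapsto z(w_1,w_1)$ is an isomorphism from $Z$ onto $\bigoplus_{d\geq2}E_d$.
\end{Lemma}

\begin{proof}
Group the words according to the set $I$ of positions occupied by the letters $w_1,w_2,w_3$ and according to the letters at the other positions. All substitutions preserve the resulting direct sum decomposition, so we may work in a single summand. For a combination $a$ of $w_1,w_2,w_3$, let $a^I$ be the tensor in this summand with the factor $a$ at every position of $I$.

By the first equation of (\ref{sym}), $z$ does not involve $w_3$. For $J\subset I$ let $c_J$ be the coefficient in $z$ of the word with $w_1$ on $J$ and $w_2$ on $I\setminus J$. Then (\ref{sym}) says that $c_J=c_{I\setminus J}$ and $c_I=c_\emptyset=0$. Hence $z=0$ if $|I|\le1$.

Suppose that $|I|\ge2$ and let $\emptyset\neq J\subset J'\subsetneq I$. Consider the word with $w_1$ on $J$, $w_2$ on $J'\setminus J$ and $w_3$ on $I\setminus J'$. Its coefficients on the two sides of (\ref{coc}) are $c_{J'}$ and $c_J$. Therefore $c_{J'}=c_{\{i\}}$ for every $i\in J'$, and for $i\ne i'$ we get $c_{\{i\}}=c_{I\setminus\{i\}}=c_{\{i'\}}$. So the coefficients $c_J$ with $\emptyset\ne J\ne I$ have a common value $c$, that is,
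\[
z=c\,\big((w_1+w_2)^I-w_1^I-w_2^I\big).
\]
Conversely, this tensor satisfies (\ref{sym}), and both sides of (\ref{coc}) are equal to $c\,\big((w_1+w_2+w_3)^I-w_1^I-w_2^I-w_3^I\big)$. Finally $z(w_1,w_1)=c\,(2^{|I|}-2)\,w_1^I$, and $2^{|I|}-2\neq0$ in $\kk$.
\end{proof}

Let $\theta_j\colon E_0\to E_0$ be the operator that multiplies a word by the number of occurrences of $v_j$ in it. We use two endomorphisms $g_j,h_j$ of $U$. The map $g_j$ sends $v_j$ to $v_j+w_1$, the map $h_j$ sends $w_1$ to $v_j$, and each of them fixes the remaining basis vectors.

\begin{Lemma}\label{euler}
Let $x\in E_0$. There is exactly one pair $z,x'\in U_\kk^{\otimes r}$ such that $z$ satisfies {\rm(\ref{sym})} and {\rm(\ref{coc})}, and such that $u=g_j^{\otimes r}x-x-z(w_1,w_1)$ satisfies
\begin{equation}\label{derive}
u(2w_1,0)=2u,\qquad x'=h_j^{\otimes r}u.
\end{equation}
For this pair $x'=\theta_jx$.
\end{Lemma}

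\begin{proof}
Write $g_j^{\otimes r}x=x+e_1+\cdots+e_r$ with $e_d\in E_d$. If $z\in Z$, then by Lemma~\ref{cocycle} the tensor $u$ lies in $\bigoplus_{d\ge1}E_d$ and its component in $E_1$ is $e_1$. The map $u\mapsto u(2w_1,0)$ acts on $E_d$ as $2^d$. So the first equation of (\ref{derive}) holds if and only if $z(w_1,w_1)=e_2+\cdots+e_r$. By Lemma~\ref{cocycle} this has a unique solution $z\in Z$, and then $u=e_1$. If $x$ is a word, then $e_1$ is the sum of the words obtained from $x$ by changing one letter $v_j$ to $w_1$. Thus $h_j^{\otimes r}e_1=\theta_jx$, and the general case follows by linearity.
\end{proof}

\begin{Proposition}\label{dioph}
Let $\kk$ have characteristic zero. From any $Q\in\ZZ[a_1,\ldots,a_m]$ one can construct a tensor system $\Phi$, with more rows than columns, such that $\kappa_r(\Phi)=\chi_Q(r)$ for all $r\geq1$.
\end{Proposition}

\begin{proof}
Write $Q=\sum_{|{\bf b}|\le k}q_{\bf b}\,a^{\bf b}$. We introduce unknowns $x_{\bf b}\in U_\kk^{\otimes r}$ for all ${\bf b}\in\NN^m$ with $|{\bf b}|\le k$, and unknowns $z_{\bf b}\in U_\kk^{\otimes r}$ for those with ${\bf b}\neq{\bf 0}$. We impose the following equations.
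\begin{enumerate}
\item[(i)] $x_{\bf 0}=x_{\bf 0}(0,0)$, which says that $x_{\bf 0}\in E_0$.
\item[(ii)] For each ${\bf b}\ne{\bf 0}$ we choose one index $j$ with $b_j>0$, and impose (\ref{sym}), (\ref{coc}) and (\ref{derive}) on $(x,z,x')=(x_{{\bf b}-{\bf e}_j},z_{\bf b},x_{\bf b})$.
\item[(iii)] $\sum_{\bf b}q_{\bf b}x_{\bf b}=0$.
\end{enumerate}
These equations are linear with coefficients in $\ZZ[\End U]$ that do not depend on $r$, so they are the rows of a tensor system. We add zero rows until there are more rows than columns.

By Lemma~\ref{euler} and induction on $|{\bf b}|$, every $x_{\bf 0}\in E_0$ extends uniquely to a solution of (i) and (ii), and in this solution $x_{\bf b}=\theta_1^{b_1}\cdots\theta_m^{b_m}x_{\bf 0}$. Hence $\Ker\Phi_r$ is isomorphic to the kernel of $Q(\theta_1,\ldots,\theta_m)$ on $E_0$. This operator multiplies a word with $a_j$ letters $v_j$ by $Q({\bf a})$. Every ${\bf a}\in\NN^m$ with coordinate sum $r$ occurs, and the assertion follows.
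\end{proof}

\section{Stanley--Reisner rings of tensor systems}

In this section $\kk$ is arbitrary and $\Phi$ is a $p\times q$ tensor system on $U\ne0$ with $p\neq q$. For a simplicial complex $K$ we let $C(K)$ be its augmented chain complex over $\kk$, graded by the {\em cardinality} of the faces. Its homology is $H_j(K):=\widetilde H_{j-1}(K;\kk)$. With this convention the chain complex of a join is the tensor product of the chain complexes of its factors.

We first replace the endomorphisms in $\Phi$ by inclusions. Write $\Phi_{ab}=\sum_f c_{ab}^f[f]$, where $f$ runs through a finite subset of $\End U$. Let $Y$ be a triangulated wedge of circles indexed by the basis of $U$. Let $X$ be a second such wedge, subdivided finely enough that each $f$ is induced on the first homology group by a simplicial map $X\to Y$. Let $Y_f$ be the mapping cylinder of this map, triangulated without subdividing $X$ or $Y$. For each of $X$, $Y$, $Y_f$ we then have $H_2=U_\kk$ and $H_j=0$ for $j\ne2$. The inclusion $Y\subset Y_f$ induces the identity and the inclusion $X\subset Y_f$ induces $f$. Let $\Omega$ be the set of all vertices of these complexes and let $\omega=|\Omega|$.

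Next we define an integer matrix $M$ whose rows and columns carry complexes. It has rows indexed by $a$ and by $(a,f)$, which carry $Y$ and $Y_f$ respectively. It has columns indexed by $b$ and by $(a,f)$, which carry $X$ and $Y$ respectively. Here $1\le a\le p$ and $1\le b\le q$. The column $b$ has the entry $c_{ab}^f$ in the row $(a,f)$. The column $(a,f)$ has the entry $1$ in the row $a$ and the entry $-1$ in the row $(a,f)$. All other entries are zero. Whenever an entry is nonzero, the complex of its column is contained in the complex of its row. Multiplying each entry by the $r$-th tensor power of the map induced by this inclusion, we obtain the linear map
\[
M_r\colon\big(\xi_b,\ \eta_{af}\big)\longmapsto\Big(\sum_f\eta_{af},\ \ \sum_b c_{ab}^f\,f^{\otimes r}\xi_b-\eta_{af}\Big).
\]
Eliminating the $\eta_{af}$ shows that
\begin{equation}\label{schur}
\Ker M_r\cong\Ker\Phi_r,\qquad\Coker M_r\cong\Coker\Phi_r.
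\end{equation}

Take a wedge of circles, one for each row of $M$. For each column attach a disc, along a loop that runs around every circle as many times as the corresponding entry prescribes and avoids the other open circles. Let $\Gamma$ be a triangulation of this $2$-dimensional cell complex in which the closure of every cell is a subcomplex. To each face $\sigma\in\Gamma$ we assign a complex $G_\sigma$ with vertices in $\Omega$. If $\sigma$ is empty or is the base point, $G_\sigma$ is the full simplex on $\Omega$. Otherwise the interior of $\sigma$ lies in a unique open circle or open disc, and $G_\sigma$ is the complex carried by the corresponding row or column. Then $\sigma'\subset\sigma$ implies $G_{\sigma'}\supset G_\sigma$. Hence
\[
\Delta_r=\{\sigma\sqcup\tau_1\sqcup\cdots\sqcup\tau_r:\ \sigma\in\Gamma,\ \tau_1,\ldots,\tau_r\in G_\sigma\}
\]
is a simplicial complex. Its vertex set is the disjoint union of the vertex set of $\Gamma$ and of $r$ copies of $\Omega$, with $\tau_i$ taken in the $i$-th copy.

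\begin{Proposition}\label{homology}
For all $r\ge1$ we have $H_{2r+3}(\Delta_r)\cong\Ker\Phi_r$ and $H_{2r+2}(\Delta_r)\cong\Coker\Phi_r$, and $H_j(\Delta_r)=0$ for all other $j$.
\end{Proposition}

\begin{proof}
Let $\Gamma^0\subset\Gamma^1\subset\Gamma^2=\Gamma$ be the base point, the wedge of circles and the whole complex. Let $\Delta^e\subset\Delta_r$ consist of the faces with $\sigma\in\Gamma^e$. The complex $\Delta^0$ is a simplex, so it is acyclic. For $e=1,2$ we have
\[
C(\Delta^e)/C(\Delta^{e-1})=\bigoplus_{c}\ \big(C(\bar c)/C(\bar c\cap\Gamma^{e-1})\big)\otimes C(G_c)^{\otimes r},
\]
where $c$ runs through the open cells of dimension $e$, $\bar c$ is the closure of $c$, and $G_c$ is the complex assigned to $c$. The homology of the first factor is $\kk$, in degree $e+1$. By the K\"unneth formula the homology of the second factor is $U_\kk^{\otimes r}$, in degree $2r$.

So the homology of $\Delta_r$ consists of the kernel and the cokernel of the connecting map from degree $2r+3$ to degree $2r+2$. Let $[c]$ be the fundamental chain of a disc and let $\zeta$ be a cycle of $C(G_c)^{\otimes r}$. The connecting map sends $[c]\otimes\zeta$ to $\partial[c]\otimes\zeta$. Since $\partial[c]$ is the combination of the circles given by the column of $c$, this map is $M_r$. Now apply (\ref{schur}).
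\end{proof}

Deleting vertices may destroy the cancellations in Proposition~\ref{homology}. The next lemma shows that it cannot move the homology far.

\begin{Lemma}\label{induced}
Let $K$ be an induced subcomplex of $\Delta_r$ obtained by deleting $s$ vertices. If $H_j(K)\neq0$, then $|j-2r|\le3+\omega s$.
\end{Lemma}

\begin{proof}
Let $\Omega_i$ be the set of remaining vertices in the $i$-th copy of $\Omega$. Filter $C(K)$ by $|\sigma|$. The quotients are direct sums of complexes $C(G_\sigma|_{\Omega_1})\otimes\cdots\otimes C(G_\sigma|_{\Omega_r})$ shifted by $|\sigma|\le3$. Hence $j=|\sigma|+j_1+\cdots+j_r$ for some $\sigma$ and some $j_i$ with $H_{j_i}(G_\sigma|_{\Omega_i})\ne0$. If $\Omega_i=\Omega$, then $j_i=2$. There are at most $s$ other indices, and for them $0\le j_i\le\omega$.
\end{proof}

We now make the deletion of a vertex expensive. Put $D=\omega+6$. An {\em inflation} of $\Delta_r$ is obtained by replacing every vertex by a set of at least $D$ new vertices, called its twins. A set of new vertices is a face if and only if its image is a face of $\Delta_r$.

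For a polynomial ring $S$ with variables of positive degrees and a nonzero finitely generated graded $S$-module $N$, we put
\[
\rho_S(N)=\max\{d-i:\ \Tor_i^S(N,\kk)_d\ne0\}.
\]
For the standard grading this is the regularity of $N$.

\begin{Theorem}\label{stanley}
Let $\Delta'$ be an inflation of $\Delta_r$ with $\mu$ vertices. Let $J\subset S$ be its Stanley--Reisner ideal, and give every variable of $S$ degree $2$. Then
\[
\rho_S(S/J)=\mu+2r+2+\kappa_r(\Phi),\qquad \pd_S(S/J)=\mu-2r-3+\varepsilon_r(\Phi).
\]
\end{Theorem}

\begin{proof}
By Hochster's formula \cite[Theorem 5.5.1]{BH}, $\Tor_i^S(S/J,\kk)_d\ne0$ if and only if there is a set $W$ of vertices with $d=2|W|$ and $H_{|W|-i}(\Delta'|_W)\neq0$. Therefore $\rho_S(S/J)$ is the maximum of $|W|+j$, and $\pd_S(S/J)$ is the maximum of $|W|-j$, over all pairs $(W,j)$ with $H_j(\Delta'|_W)\ne0$.

If $W$ contains two twins of the same vertex, then the link of one of them in $\Delta'|_W$ is a cone, and deleting it does not change the homotopy type. So $\Delta'|_W$ has the homology of the subcomplex of $\Delta_r$ induced on the image of $W$. Suppose that this image misses $s$ vertices.

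If $s=0$, Proposition~\ref{homology} applies, and the best choice of $W$ is the whole vertex set. Since $p\neq q$, the homology is not zero. The largest $j$ that occurs is $2r+2+\kappa_r(\Phi)$ and the smallest is $2r+3-\varepsilon_r(\Phi)$. This gives the two values in the statement.

If $s\ge1$, then $|W|\le\mu-Ds$, and Lemma~\ref{induced} gives
\[
|W|+|j-2r|\le\mu-Ds+3+\omega s\le\mu-3.
\]
Thus $|W|+j\le\mu+2r-3$ and $|W|-j\le\mu-2r-3$. These values do not exceed the previous ones.
\end{proof}

\section{From monomial ideals to Lawrence liftings}

We need to compare resolutions over different polynomial rings. For a positively graded polynomial ring $S$, let $\delta(S)$ be the sum of $\deg z-1$ over its variables $z$. The following fact is known, see \cite[Section 1]{Sy}.

\begin{Lemma}\label{change}
Let $R$ be a finitely generated positively graded $\kk$-algebra, and let $S\to R$ be a finite graded homomorphism from a positively graded polynomial ring. Then $\rho_S(R)-\delta(S)$ and $\dim S-\pd_SR$ depend only on $R$.
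\end{Lemma}

\begin{proof}
The second number is $\depth R$, by the Auslander--Buchsbaum formula. For the first, embed $S$ in a standard graded polynomial ring $\widetilde S$ by $z\mapsto\tilde z^{\,\deg z}$. Then $\widetilde S$ is a finite free $S$-module whose highest basis element has degree $\delta(S)$. The module $R\otimes_S\widetilde S$ has the same graded Betti numbers as $R$, and its local cohomology modules are $H^i_{\mathfrak m}(R)\otimes_S\widetilde S$, where $\mathfrak m$ is the graded maximal ideal of $R$. The description of regularity by local cohomology gives
\[
\rho_S(R)=\delta(S)+\max\{i+d:\ H^i_{\mathfrak m}(R)_d\ne0\}.\qedhere
\]
\end{proof}

\begin{Theorem}\label{toric}
Let $\kk$ be any field. From a $p\times q$ tensor system $\Phi$ on $U\neq0$ with $p\ne q$, one can construct a homogeneous pair $(A,B)$ and integers $\alpha,\beta$ such that for all $r\geq1$
\[
\reg R_r(A,B)=\alpha r+3+\kappa_r(\Phi),\qquad\pd R_r(A,B)=\beta r-5+\varepsilon_r(\Phi).
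\]
\end{Theorem}

\begin{proof}
Inflate $\Delta_r$ by giving every vertex exactly $D$ twins, and let $J_r\subset S_r$ be the Stanley--Reisner ideal. Write $S_r=\kk[{\bf y},{\bf x}_1,\ldots,{\bf x}_r]$, where the variables ${\bf y}$ come from $\Gamma$ and the variables ${\bf x}_i$ come from the $i$-th copy of $\Omega$. Let $\mu$ be the total number of variables. A set $\sigma\sqcup\tau_1\sqcup\cdots\sqcup\tau_r$ is a face of $\Delta_r$ if and only if every $\sigma\sqcup\tau_i$ is a face of $\Delta_1$. Hence, if $g_1({\bf y},{\bf x}),\ldots,g_l({\bf y},{\bf x})$ are the monomial generators of $J_1$, then $J_r$ is generated by the monomials $g_k({\bf y},{\bf x}_i)$ with $1\le k\le l$ and $1\le i\le r$.

Let $t$ be a new variable of degree $1$, the other variables having degree $2$. Consider the Rees-like algebra
\[
T_r=S_r[J_rt,\,t^2]\subset S_r[t].
\]
Let $m_1({\bf y},{\bf x},t),\ldots,m_{n_0}({\bf y},{\bf x},t)$ be the list that consists of the variables in ${\bf y}$, the variables in ${\bf x}$, the monomial $t^2$ and the monomials $g_kt$. Put $d_j=\deg m_j$. The $\kk$-algebra $T_r$ is generated by the monomials $m_j({\bf y},{\bf x}_i,t)$. Let the $j$-th column of $A_0$ be the exponent vector of ${\bf x}$ in $m_j$, and let the $j$-th column of $B_0$ be the exponent vector of $({\bf y},t)$ in $m_j$. Then the columns of $\Lambda(A_0,B_0,r)$ are the exponent vectors of these generators. So $T_r=R_r(A_0,B_0)$ is a quotient of $P=\kk[z_{ij}]$, graded by $\deg z_{ij}=d_j$.

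As a module over the polynomial ring $S'=S_r[t^2]$ we have
\[
T_r=S'\oplus(J_rS')\,t.
\]
Passing from $S_r/J_r$ to $J_r$ raises $\rho$ by one and lowers the projective dimension by one. The factor $t$ raises $\rho$ by one more. By Theorem~\ref{stanley},
\[
\rho_{S'}(T_r)=\mu+2r+4+\kappa_r(\Phi),\qquad\pd_{S'}T_r=\mu-2r-4+\varepsilon_r(\Phi).
\]
We have $\delta(S')=\dim S'=\mu+1$. Also $\dim P=n_0r$ and $\delta(P)=\delta_0r$, where $\delta_0=\sum_j(d_j-1)$. Lemma~\ref{change} now yields
\begin{equation}\label{weighted}
\rho_P(T_r)=(\delta_0+2)r+3+\kappa_r(\Phi),\qquad\pd_PT_r=(n_0-2)r-5+\varepsilon_r(\Phi).
\end{equation}

It remains to make the grading standard. Replace the $j$-th column by $d_j$ columns $(j,1),\ldots,(j,d_j)$. In both $A_0$ and $B_0$ we keep the old column in position $(j,1)$ and put zero columns in the other positions. To $A_0$ we also add rows expressing that the coordinates $(j,1),\ldots,(j,d_j)$ are equal. Call the resulting matrices $A$ and $B$. The lattice of $\Lambda(A,B,r)$ is obtained from the lattice of $\Lambda(A_0,B_0,r)$ by repeating the coordinate $(i,j)$ exactly $d_j$ times. Consequently the binomials generating $I_r(A,B)$ are the images of those generating $I_r(A_0,B_0)$ under
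\[
z_{ij}\longmapsto z_{i,(j,1)}\cdots z_{i,(j,d_j)}.
\]
This homomorphism preserves degrees when the new variables have degree one, and it makes the new polynomial ring a free $P$-module. It therefore carries a minimal free resolution of $T_r$ to a minimal free resolution of $R_r(A,B)$. So $(A,B)$ is homogeneous, and the theorem follows from (\ref{weighted}).
\end{proof}

\begin{Example}
Let the characteristic of $\kk$ be different from $2$, and apply Theorem~\ref{toric} to the system of Example~\ref{parity}. We obtain toric rings of regularity $\alpha r+4$ for even $r$ and $\alpha r+3$ for odd $r$. The transposed system gives the same oscillation for the projective dimension. Thus (R) and (P) fail over every such field.
\end{Example}

\section{Asymptotic behavior of regularity and projective dimension}

Throughout this section $\kk$ has characteristic zero. We can now prove the main result of the paper.

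\begin{Theorem}\label{main}
From any two polynomials $Q_1,Q_2$ with integer coefficients one can construct a homogeneous pair of integer matrices $(A,B)$ and integers $\alpha,\beta$ such that for all $r\ge1$
\[
\reg R_r(A,B)=\alpha r+7+\chi_{Q_1}(r),\qquad \pd R_r(A,B)=\beta r-9+\chi_{Q_2}(r).
\]
\end{Theorem}

\begin{proof}
Let $\Phi$ and $\Psi$ be the tensor systems that Proposition~\ref{dioph} assigns to $Q_1$ and $Q_2$. Both have more rows than columns, so for all $r\geq1$
\[
\kappa_r(\Phi)=\chi_{Q_1}(r),\quad\varepsilon_r(\Phi)=1,\qquad\kappa_r(\Psi^*)=1,\quad\varepsilon_r(\Psi^*)=\chi_{Q_2}(r).
\]
Let $(A_1,B_1)$ and $(A_2,B_2)$ be the pairs given by Theorem~\ref{toric} for $\Phi$ and $\Psi^*$. Take the block diagonal matrices $A=A_1\oplus A_2$ and $B=B_1\oplus B_2$. Then
\[
R_r(A,B)=R_r(A_1,B_1)\otimes_\kk R_r(A_2,B_2).
\]
The tensor product of minimal free resolutions of the factors is a minimal free resolution of the product. So both invariants add, which gives the formulas.
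\end{proof}

\begin{Examples}
(a) If $Q=a_1+a_2-Na_1$ with $N\geq2$, then $\Sigma(Q)$ is the set of multiples of $N$. Thus every period occurs.

(b) If $Q=a_1+a_2-a_1^2$, then $\Sigma(Q)$ is the set of squares.

(c) If $Q=a_1+a_2+a_3-(a_1+2)(a_2+2)$, then $\Sigma(Q)$ is the set of composite numbers. So there are $A,B$ and $\alpha$ such that an integer $r\ge2$ is prime if and only if $\reg R_r(A,B)=\alpha r+7$.
\end{Examples}

A function of $r$ is {\em eventually quasi-linear} if there is an $N\geq 1$ such that, for large $r$, it is linear on each residue class modulo $N$. A bounded linear function is constant. Hence the sum of a linear function and $\chi_Q$ is eventually quasi-linear only if $\chi_Q$ is eventually periodic. This fails in (b) and (c) above.

\begin{Corollary}\label{undecidable}
There is no algorithm that decides, for a homogeneous pair $(A,B)$, whether $\reg R_r(A,B)$ is eventually linear in $r$, or whether it is eventually quasi-linear. The same holds for $\pd R_r(A,B)$.
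\end{Corollary}

\begin{proof}
For $F\in\ZZ[a_1,\ldots,a_m]$ put
\[
Q=F^2+(a_1+\cdots+a_{m+2}-a_{m+1}^2)^2,
\]
and apply Theorem~\ref{main} with $Q_1=Q_2=Q$. If $F$ has no zero in $\NN^m$, then $\Sigma(Q)$ is empty and both invariants are linear. Suppose that $F$ has a zero $(a_1,\ldots,a_m)\in\NN^m$. For every large $a_{m+1}$ we can choose $a_{m+2}\geq0$ so that the second square vanishes. So $\Sigma(Q)$ is an infinite set of squares, and neither invariant is eventually quasi-linear. An algorithm as in the statement would therefore decide whether $F$ has a zero in $\NN^m$. No such algorithm exists, by the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma}.
\end{proof}

A different inflation gives monomial examples.

\begin{Corollary}\label{monomial}
For any two polynomials $Q_1,Q_2$ with integer coefficients there are a symmetric chain of squarefree monomial ideals $I_r\subset P_r$ and integers $\alpha,\beta$ such that for all $r\geq1$
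\[
\reg P_r/I_r=\alpha r+5+\chi_{Q_1}(r),\qquad\pd P_r/I_r=\beta r-5+\chi_{Q_2}(r).
\]
\end{Corollary}

\begin{proof}
Let $\Phi$ be a tensor system as in Section 2. Give each vertex in a copy of $\Omega$ exactly $D$ twins, and give each vertex of $\Gamma$ exactly $rD$ twins, $D$ of them for every $i\in\{1,\ldots,r\}$. The vertex set of this inflation consists of $r$ copies of a fixed set, so $\mu$ is a fixed multiple of $r$. The Stanley--Reisner ideals form a symmetric chain. Replace every variable by a product of two new variables of degree one. As in the proof of Theorem~\ref{toric}, this preserves the graded Betti numbers. By Theorem~\ref{stanley}, the resulting squarefree monomial ideals have quotients of regularity $\mu+2r+2+\kappa_r(\Phi)$ and projective dimension $\mu-2r-3+\varepsilon_r(\Phi)$. Now take the chains attached to the systems $\Phi$ and $\Psi^*$ from the proof of Theorem~\ref{main}, in disjoint sets of variables, and add them.
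\end{proof}

In all our examples the deviation from a linear function is bounded. This suggests the following weakening of (R) and (P).

\begin{Question}
Let $(I_r)$ be a symmetric chain of proper graded ideals. Are there integers $\alpha,\beta$ such that $\reg P_r/I_r=\alpha r+O(1)$ and $\pd P_r/I_r=\beta r+O(1)$?
\end{Question}

The variables ${\bf y}$ and $t$ in Section 3 are shared by all $r$ blocks, and the generators ${\bf y}$ and $t^2$ give nonnegative vectors in $\Ker A$. This cannot happen for the ordinary Lawrence liftings of a configuration of nonzero vectors in $\NN^m$, the setting of \cite{CTV1}.

\begin{Question}
Let $A$ be a nonnegative integer matrix whose row space contains $(1,\ldots,1)$. Are $\reg R_r(A,I_n)$ and $\pd R_r(A,I_n)$ eventually linear functions of $r$?
\end{Question}

\end{document}
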